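# Permanent and Transient Firing in a Thermosensitive FitzHugh–Nagumo Model under Electric Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a thermosensitive FitzHugh–Nagumo neuron with an electric field variable show spiking, bursting and chaos that can be tuned by a periodic field. We ask whether such firing lasts. For the undriven neuron we find a sharp current threshold, $I_c=\frac23(1-\xi)^{3/2}$. Above it, no solution fires permanently and almost every solution diverges, at every temperature and cell radius. Below it, permanent firing occurs for suitable parameters. The published current $I=0.5$ lies just above $I_c\approx0.49956$. For the driven neuron at the published parameters, we prove that firing ends by a time of order $1/(rk)$, where $r$ is the cell radius and $k$ the field coupling. This covers the standard bursting and chaotic operating points and external fields of any amplitude. At the chaotic operating point, field-coupled networks also fall silent, and their synchronization error vanishes for every gap-junction strength.

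## 1 Introduction

Temperature and electric fields both change how a neuron fires, and low-dimensional models are a common way to study these effects. Ma et al. [1] added to a neuron model a field variable that integrates the ion current. Xu et al. [2] made the FitzHugh–Nagumo (FHN) circuit thermosensitive.

Nguessap, Roque and Ferreira [3] combined the two mechanisms. They mapped transitions between spiking, bursting and chaos numerically, and found synchronous and asynchronous regimes in a coupled pair. Later simulations addressed chimera states [4] and neuron–astrocyte networks [5]. The planar FHN system has a developed rigorous theory of periodic solutions [6, 7], but we know of no global analysis of the model with a field variable.

This leaves open whether the observed firing modes persist. In [3], the steady state is described as stable. Divergence is observed for large $r$ and $k$, and that region is set aside.

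Here we show that the steady state is unstable at the published current, and that making $r$ and $k$ small does not remove the divergence. We also find the current below which permanent firing becomes possible. Our tools are indefinite quadratic energies, familiar from the theory of active circuits [8], and auxiliary functions for bounding time averages [9, 10]. The particular functions and the resulting theorems are the contribution of this paper.

Section 2 presents the model, its steady states and its unbounded solutions. Section 3 treats the undriven neuron, the driven neuron and coupled neurons. Section 4 discusses the consequences, and Section 5 concludes.

## 2 Model

The model of [3] is

$$
\begin{aligned}
\dot x&=(1-\xi)x-\tfrac13x^3-y+I+A\cos\omega t,\\
\dot y&=c\,[x+a-be^{1/T}y]+rE,\\
\dot E&=ky+E_m\sin 2\pi ft .
\end{aligned}\tag{1}
$$

Here $x$ is the membrane potential, $y$ the ion current, $E$ the field and $T$ the temperature. We take $b,c,r,k,T,\omega,f>0$, $\xi<1$ and $A,E_m\ge0$. Put

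$$
\alpha=1-\xi,\quad \beta=be^{1/T},\quad \gamma=c\beta,\quad \sigma=\frac{rk}{c},\quad \Omega=2\pi f,\quad \delta=\frac{rE_m}{c\,\Omega},
$$

$$
g(x)=I+\alpha x-\tfrac13x^3,\qquad h(t)=A\cos\omega t,\qquad d(t)=\delta(1-\cos\Omega t)\ge0 .
$$

With $p=(r/c)E-d(t)$, system (1) is the case $N=1$ of the network

$$
\begin{aligned}
\dot x_i&=g(x_i)-y_i+h-(L_1x)_i,\\
\dot y_i&=c\,(x_i+a-\beta y_i+p_i+d),\\
\dot p_i&=\sigma y_i-(L_2p)_i,\qquad i=1,\dots,N .
\end{aligned}\tag{2}
$$

The matrices $L_1$ and $L_2$ are Laplacians of undirected graphs with nonnegative weights. They describe gap junctions and field coupling. For $N\ge2$ we assume that the second smallest eigenvalue $\ell$ of $L_2$ satisfies

$$\ell>\sigma/\beta .\tag{3}$$

Solutions exist for all $t\ge0$, because $xg(x)$ is bounded above and the other terms are affine. We say that a neuron *fires permanently* if $x(t)$ has no limit in $[-\infty,\infty]$. Otherwise $x$ passes between any two distinct levels only finitely many times.

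Let

$$s=\sqrt\alpha,\quad R=3s,\quad I_c=\tfrac23s^3,\quad g_0=I-I_c,\quad p_+=s-a+\beta g_0 .$$

The variables $z=x+s$ and $v=y-g_0$ are centred at the left knee of the cubic. In them, a single neuron obeys

$$
\dot z=G(z)-v+h,\qquad \dot v=c\,(z-p_+-\beta v+p+d),\qquad \dot p=\sigma(v+g_0),\tag{4}
$$

where $G(z)=\frac13z^2(R-z)$.

**Steady states.** For $A=E_m=0$ and $N=1$, the equilibria are $(x^*,0,p^*)$ with $g(x^*)=0$ and $p^*=-x^*-a$. The characteristic polynomial is

$$(\mu-g'(x^*))(\mu^2+\gamma\mu-rk)+c\mu .$$

Its value at $\mu=0$ is $rk\,g'(x^*)$, so there is a positive eigenvalue whenever $g'(x^*)<0$. For $|I|>I_c$, the cubic has a single zero, at which $g'<0$. The only steady state is then unstable. This is the situation in [3], where $I_c^2=0.2495625<0.25=I^2$.

The unbounded solutions can be described completely. Let

$$\lambda=\tfrac12\big(\sqrt{\gamma^2+4rk}-\gamma\big)>0 .$$

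**Lemma 1.** *Every solution of (2) is either bounded for $t\ge0$ or satisfies, for some $K\ne0$ and all $i$,*

$$
x_i\sim-(3K)^{1/3}e^{\lambda t/3},\qquad y_i\sim Ke^{\lambda t},\qquad p_i\sim\frac{\sigma K}{\lambda}e^{\lambda t}.\tag{5}
$$

*Proof.* The vector $\psi=(y,p)$ solves a constant linear system with an input of size $O(1+|x|)$. On an eigenvector of $L_2$ with eigenvalue $\ell_j$, the matrix of this system is

$$\begin{pmatrix}-\gamma&c\\ \sigma&-\ell_j\end{pmatrix}.$$

By (3), all eigenvalues have negative real part except the simple eigenvalue $\lambda$. Its eigenvector has $y_i=1$ and $p_i=\sigma/\lambda$. Let $u$ be the coordinate along this eigenvector, and let $\psi_s$ be the stable component.

Set $M(t)=1+\max_{[0,t]}|\psi|$. Constants $C$ in this proof may depend on the solution. Coupling does not increase the largest $|x_i|$, so the cubic term gives $|x|\le CM^{1/3}$. Hence

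$$|\psi_s|\le CM^{1/3},\qquad |\dot u-\lambda u|\le CM^{1/3}.$$

The first bound implies $M\le C(1+\max_{[0,t]}|u|)$.

If the solution is unbounded, $|u|$ therefore attains arbitrarily large record values. From a sufficiently large record onward, $|u|$ increases at a rate of at least $\lambda|u|/2$. Then $\dot u/u=\lambda+O(|u|^{-2/3})$, and the error is integrable. Thus $ue^{-\lambda t}\to K\neq0$, which gives the claims for $y$ and $p$.

Finally, $X_i=x_ie^{-\lambda t/3}$ is bounded and satisfies

$$\dot X_i=e^{2\lambda t/3}\big[-\tfrac13X_i^3-K+o(1)\big].$$

Scalar comparison gives $X_i\to-(3K)^{1/3}$. ∎

## 3 Analytical results

### 3.1 Single neuron without periodic stimulation

**Theorem 1.** *Let $N=1$ and $A=E_m=0$.*

*(a) If $|I|\ge I_c$, every solution converges to an equilibrium or diverges as in (5). In particular, none fires permanently. If $|I|>I_c$, almost every solution diverges.*

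*(b) If $|I|<I_c$ and $\alpha\beta<4/3$, there is a nonempty open set of states $(x,y,p)$ whose solutions are bounded for all sufficiently small $rk$. If also $\gamma<\alpha$ and*

$$|I|<I_H:=\tfrac13(2\alpha+\gamma)\sqrt{\alpha-\gamma},$$

*then almost all of these solutions fire permanently, with $\limsup|x|\ge\sqrt{\alpha-\gamma}$.*

Since $I_H\to I_c$ as $c\to0$, the threshold in (a) cannot be lowered. For the values $c=0.1$, $\xi=0.175$, $b=0.4$, $T=5$ of [3], we have $\alpha\beta\approx0.403$, $I_H\approx0.49889$ and $I_c\approx0.49956$.

*Proof of (a).* For an equilibrium $(x^*,0,p^*)$, define

$$V=\frac{(x-x^*)^2}{2}+\frac{y^2}{2c}-\frac{(p-p^*)^2}{2\sigma}.$$

The cross terms in its derivative cancel, leaving

$$\dot V=(x-x^*)g(x)-\beta y^2 .\tag{6}$$

If $|I|\ge I_c$, then $g$ changes sign at exactly one point. Taking this point as $x^*$ gives $\dot V\le0$.

By LaSalle's principle, the limit set of a bounded solution is an invariant subset of $\{y=0,\ g(x)=0\}$. It is connected, so it is a single equilibrium. Lemma 1 covers the unbounded solutions.

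By the centre-stable manifold theorem, the solutions converging to an equilibrium with an eigenvalue of positive real part form a null set. This proves the last assertion.

*Proof of (b).* Choose an ellipse $B=\{x^2+y^2/c\le C\}$ so large that $(x,y)$ cannot leave it while $p\in[p_--1,p_++1]$. Here

$$p_-=-s-a+\beta(I+I_c),\qquad p_+-p_-=2s(1-\tfrac23\alpha\beta)>0 .$$

First freeze $p=p_+$. System (4) becomes $\dot z=G(z)-v$, $\dot v=c(z-\beta v)$. We use the first integral of the canard normal form [11],

$$H=e^{-2sv/c}\Big(z^2-\frac vs-\frac{c}{2s^2}\Big).$$

Along the frozen system,

$$\dot H=-2e^{-2sv/c}\big(\tfrac13z^4-\beta sz^2v+\beta v^2\big).$$

This is negative away from the origin because $\alpha\beta<4/3$. The origin is linearly stable, so it attracts $B$ uniformly. Thus $y\to I-I_c<0$. By symmetry, freezing $p=p_-$ gives $y\to I+I_c>0$.

Hence there is a time $t_1$ such that frozen solutions from $B$ satisfy $\int_0^{t_1}y\,dt\le-1$ at $p_+$, and $\int_0^{t_1}y\,dt\ge1$ at $p_-$. For small $\sigma$, continuous dependence preserves these signs in the full system. Take $\sigma$ so small that also $\sigma t_1\max_B|y|<1$.

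Consider a solution starting in the interior of $B\times[p_-,p_+]$. To reach $p_++1$, it would need longer than $t_1$ after its last visit to $p_+$. But at time $t_1$ after that visit we have $p<p_+$, a contradiction. The same argument applies at $p_-$, so the solution is bounded.

Now let $|I|<I_H$, and let $x_m$ be the middle zero of $g$. The condition is equivalent to $x_m^2<\alpha-\gamma$. The Jacobian at the middle equilibrium then has positive trace, and the outer equilibria have $g'<0$. So almost no solution converges to an equilibrium.

If eventually $x\ge x_m$, then (6), with $x^*$ the largest zero of $g$, forces a bounded solution to converge. The case $x\le x_m$ is symmetric. Almost every bounded solution therefore crosses $x_m$ at arbitrarily late times.

The divergence of the vector field is $\alpha-\gamma-x^2$. Consider the states whose forward orbits stay in the closed ball of radius $n$ and satisfy $x^2\le\alpha-\gamma-1/n$. They form a compact, forward invariant set on which volume grows exponentially, so this set is null. Taking preimages at integer times and the union over $n$ shows that $\limsup x^2\ge\alpha-\gamma>x_m^2$ for almost every bounded solution. Together with the crossings, this shows that $x$ has no limit. ∎

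### 3.2 Effect of the stimulus current and the external field

In this subsection we use the constants of [3] and allow a range of temperatures and amplitudes:

$$
a=0.7,\quad c=0.1,\quad \xi=0.175,\quad I=0.5,\quad 0.4\le\beta\le3,\quad 0\le A\le0.9 .\tag{7}
$$

Then $2.724<R<2.725$, $0.0004<g_0<0.0005$ and $p_+<0.21$. Define

$$\kappa=\frac\omega c+\frac\sigma\omega,\qquad Z=i\omega+\frac1{\beta+i\kappa}.$$

**Theorem 2.** *Let $N=1$. Assume (7) and one of the following conditions, for slow and fast stimulation respectively:*

- **(S)** $A|\beta+i\kappa|+14\sigma\le0.89$;
- **(F)** $A\ge0.6\,|Z+0.3|$, $\ \omega\ge0.07$, $\ \sigma\le\min(10^{-4},\Omega/100)$.

*Then, for any $E_m\ge0$, every solution with $|x(0)|,|y(0)|\le1$ and $E(0)\ge0$ diverges as in (5) with $K>0$. For every level $x_{\rm th}$,*

$$x(t)<x_{\rm th}\quad\text{for all } t\ge C/(rk),$$

*where $C$ depends only on $\delta$ and $x_{\rm th}$.*

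When $E_m=0$, the frequency $f$ can be chosen freely, so conditions involving it are void. We write $u_+=\max(u,0)$ for positive parts, keeping $p_\pm$ for the constants above. Case (F) rests on a polynomial inequality.

**Lemma 2.** *Let $0.6\le\rho\le1.35$, $\nu=\rho^2/2$, $C_\rho=(2\rho-1)/6$, $0\le\tau\le2$ and $n\ge0$. For all real $z$,*

$$\Phi:=(R-z-\rho\tau)G(z)+(\nu\tau+n)z\ \ge\ -\nu C_\rho\tau^2-\nu n-\frac{n^2}{7.2}.$$

*Proof.* For $z\ge R$, both terms of $\Phi$ are nonnegative. For $0\le z\le R$, the bound $(R-z)(R-z-\rho\tau)\ge-\rho^2\tau^2/4$ gives

$$\Phi\ge\rho^2\tau z(6-\tau z)/12\ge0 .$$

For $z=-u<0$, we have $\Phi\ge\varphi(u)-nu$, where

$$\varphi(u)=0.9u^2(2.7-\rho\tau+u)-\nu\tau u .$$

We claim that $\varphi\ge-\nu C_\rho\tau^2$. This is clear for $\tau=0$. Otherwise put $u=\rho\tau j$, so that the claim reads

$$1.8j^2\,[2.7-\rho\tau(1-j)]-\rho j+C_\rho\ge0 .$$

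For $j\ge1$, the left side is at least $4.86j^2-1.35j>0$. For $0\le j\le1$, it is smallest at $\tau=2$ and is affine in $\rho$. It suffices to check the endpoints:

- At $\rho=0.6$, it equals $2.7(j-\frac19)^2+2.16j^3\ge0$.
- At $\rho=1.35$, it equals $4.86j^3-1.35j+\frac{17}{60}\ge\frac{17}{60}-0.9\sqrt{5/54}>0$.

This proves the claim, and hence the lemma for $u\le\nu$. For $u\ge\nu$, note that

$$
\varphi'(\nu)\ge\nu\,[1.8(2.7-2\rho+0.75\rho^2)-2]>0,\qquad
\varphi''(u)\ge1.8(2.7-2\rho+1.5\rho^2)>3.6 .
$$

Therefore

$$\varphi(u)-nu\ge\varphi(\nu)-n\nu+1.8(u-\nu)^2-n(u-\nu)\ge\varphi(\nu)-n\nu-\frac{n^2}{7.2}.\qquad∎$$

*Proof of Theorem 2.* In each case we show that

$$p(t)\ge C^{-1}\sqrt{\sigma t}-C\qquad(t\ge0),\tag{8}$$

with $C$ depending only on $\delta$. We then deduce the theorem from (8).

**Step 1: case (S).** Put $w=v-h$ and $P=p-\sigma\int_0^th$. Then

$$\dot z=G-w,\qquad \dot P=\sigma(w+g_0),$$

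$$\dot w/c=z-p_+-\beta w+P+d-A(\beta\cos\omega t-\kappa\sin\omega t).$$

As long as $P\ge-14\sigma$, condition (S) gives

$$\dot w/c\ge z-1.1-\beta w .\tag{9}$$

Define the locally Lipschitz functions

$$
\Lambda=\begin{cases}(z-1.1)^2+w^2/c,&w\le0,\\ (z-1.1)^2,&w\ge0,\ z\ge1.1,\\ (1.1-z-w/0.6)_+^2,&w\ge0,\ z\le1.1,\end{cases}
\qquad
\Psi=\frac{(\Lambda-1.6^2)_+}{2(R-1.1)} .
$$

We show that $\dot\Psi\le G$ at almost every time at which (9) holds.

Where $\Lambda\le1.6^2$, we have $z\le2.7<R$, so $\dot\Psi=0\le G$. Now suppose $\Lambda>1.6^2$. In the first two regions, (9) and $(R-z)G\ge0$ give

$$\tfrac12\dot\Lambda\le(z-1.1)G\le(R-1.1)G .$$

In the third region, $j=-z$ satisfies $0\le w<0.6(j-0.5)$. Using $\beta\le3$, we get

$$\frac{d}{dt}\Big(z+\frac w{0.6}\Big)\ge0.9j^2+\frac{j^3}3-0.9(j-0.5)-\frac{j+1.1}{6}.$$

The right side vanishes at $j=0.5$ and increases for $j\ge0.5$. So $\dot\Psi\le0\le G$ there as well.

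Since $w=G-\dot z$, integration gives

$$P(t)\ge P(0)+\sigma\big(g_0t+[\Psi-z]_0^t\big).$$

Everywhere $\Psi-z\ge-R$. Initially $|z-1.1|<1.2$ and $w>-1.901$, so $\Lambda<37.6$ and $\Psi-z<10.9$. Hence

$$P(t)\ge\sigma(g_0t-13.7).$$

Thus $P$ never reaches $-14\sigma$, and the estimate holds for all $t\ge0$. As $\sigma A/\omega\le A\kappa$, condition (S) yields $p\ge\sigma g_0t-0.89$. This implies (8).

**Step 2: case (F).** Since $\operatorname{Re}Z>0$, the quantity $\rho|Z+\rho/2|$ exceeds $0.9$ at $\rho=1.35$. It is at most $A$ at $\rho=0.6$. So there are $\rho\in[0.6,1.35]$ and $\theta_0$ with

$$(\rho Z+\nu)e^{i\theta_0}=A,\qquad \nu=\rho^2/2\in[0.18,0.912].$$

Put $\theta=\omega t+\theta_0$, $\tau=1-\cos\theta$ and $\eta=\rho e^{i\theta}/(\beta+i\kappa)$. Then $|\eta|<1.68$. Subtract a reference oscillation by setting

$$\zeta=z-\rho\cos\theta,\qquad Y=v-\operatorname{Re}\eta,\qquad P=p-\operatorname{Re}\frac{\sigma\eta}{i\omega}.$$

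We have $|P-p|<0.0025$, and (4) becomes

$$\dot\zeta=G(z)+\nu\cos\theta-Y,\qquad \dot Y=c(\zeta-p_+-\beta Y+P+d),\qquad \dot P=\sigma(Y+g_0).$$

Introduce the constants

$$\Delta=1+\delta,\quad D=0.97\delta,\quad n=(D-\tfrac73\nu)_+,\quad m=\nu+n,\quad q=R-\rho-p_++\beta m+\delta .$$

They satisfy $m\le\Delta<q$. Define

$$Q=P+q,\qquad W=\frac{(\zeta-R+\rho)^2}2+\frac{(Y-m)^2}{2c},\qquad J=\frac{Q^2}{2\sigma}-W .$$

Differentiation gives

$$\dot W=(\zeta-R+\rho)(G+\nu\cos\theta)+Y(Q-\delta\cos\Omega t)-\beta Y^2-m(\zeta-p_++P+d).$$

Since $R-\rho-\zeta=R-z-\rho\tau$, it follows that

$$
\begin{aligned}
\dot J={}&g_0Q+\Phi+[\nu(R-\rho)-m\rho]\cos\theta+\nu\rho\cos^2\theta\\
&+m(P-p_++d)+\beta Y^2+\delta Y\cos\Omega t .
\end{aligned}\tag{10}
$$

We work on the maximal time interval on which $P\ge-0.03\Delta$. There $Q>0$. Apply Lemma 2 and the bound

$$\beta Y^2+\delta Y\cos\Omega t\ge-\frac{\delta^2\cos^2\Omega t}{4\beta}.$$

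Expanding in harmonics, and using $\rho/2-\frac32C_\rho=\frac14$, gives $\dot J\ge M_0+M_1(t)$, where

$$M_0=\frac\nu4+m(D-0.24)-\nu n-\frac{n^2}{7.2}-\frac{\delta^2}{8\beta},$$

$$
\begin{aligned}
M_1={}&[\nu(R-\rho+2C_\rho)-m\rho]\cos\theta+\tfrac12\nu(\rho-C_\rho)\cos2\theta\\
&-m\delta\cos\Omega t-\frac{\delta^2}{8\beta}\cos2\Omega t .
\end{aligned}
$$

Because $0.24\le\frac43\nu$ and $\delta^2/(8\beta)\le D^2/3$, we have

$$M_0\ge0.01\nu+\big[\nu D+\tfrac{31}{36}n^2-\tfrac13D^2\big].$$

If $n=0$, the bracket is nonnegative since $D\le\frac73\nu$. If $n>0$, it equals $\frac{19}{36}n^2-\frac59n\nu+\frac{14}{27}\nu^2>0$. Thus $M_0\ge0.0018$ for every field amplitude.

The first two coefficients of $M_1$ are at most $2\Delta$ and $0.62$ in absolute value. Consequently

$$\Big|\int_0^tM_1\Big|\le\frac{4.62\Delta}\omega+\frac{1.2\Delta^2}\Omega\le\Big(66+\frac{1.2}\Omega\Big)\Delta^2 .$$

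Initially $|\zeta-R+\rho|\le2.82$ and $|Y-m|\le3.7\Delta$, so $W(0)\le73\Delta^2$. Condition (F) gives $2\sigma(139+1.2/\Omega)<0.052$. Integrating the bound on $\dot J$ and using $W\ge0$, we obtain

$$Q(t)^2\ge Q(0)^2-0.052\Delta^2+0.0036\,\sigma t .\tag{11}$$

We have $P(0)\ge-0.0025\Delta$. If $P$ reached $-0.03\Delta$ at time $t$, then

$$Q(0)^2-Q(t)^2\ge0.0275\Delta\,(2q-0.0325\Delta)>0.054\Delta^2,$$

which contradicts (11). So (11) holds for all $t\ge0$. It gives $Q\ge0.06\sqrt{\sigma t}$, and hence (8).

**Step 3: the end of firing.** By (8) and Lemma 1, the solution satisfies (5) with $K>0$.

For the time bound, let $\Theta=y+\min(x,0)$. For $x\ge0$ we have $\dot\Theta\ge cp-\gamma\Theta$ almost everywhere. For $x<0$,

$$\dot\Theta=c(p+d)-(1+\gamma)\Theta+\big[(1+c+\gamma)x+ca+g(x)+h\big],$$

and the bracket is at least $2.225x-x^3/3-0.33>-3$. Since $0.04\le\gamma\le0.3$, almost everywhere

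$$\dot\Theta\ge cp-3-\max(0.04\,\Theta,\ 1.3\,\Theta).$$

By (8), $\Theta$ has a lower bound depending only on $\delta$.

Choose $\Theta_1>0$ such that $g(x)+0.9-\Theta_1\le-(1+x^2)$ for all $x\ge x_{\rm th}$. For $t\ge C/\sigma$, (8) gives $cp\ge4+1.3\Theta_1$. Then $\dot\Theta\ge1$ whenever $\Theta\le\Theta_1$. After a further bounded time, $y\ge\Theta\ge\Theta_1$ holds permanently.

From then on, $\dot x\le-(1+x^2)$ whenever $x\ge x_{\rm th}$. So $x$ falls below $x_{\rm th}$ within time $\pi$ and stays there. As $\sigma=10rk<1$, the total time is at most $C/(rk)$. ∎

At the standard stimulus amplitude, the two cases leave no gap in frequency.

**Corollary 1.** *Assume (7), $A=0.9$ and $rk\le\min(10^{-5},0.006f)$. The conclusions of Theorem 2 hold in each of these cases:*

*(i) $\omega=1.004$ and $0.4\le\beta\le3$;*

*(ii) $0.001\le\omega\le1.45$ and $0.4\le\beta\le0.65$.*

*Proof.* For $0.001\le\omega\le0.07$ we have $\kappa<0.702$. With $\beta\le0.65$, the left side of (S) is then below $0.87$.

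For $\omega\ge0.07$, condition (F) reduces to

$$|Z+0.3|^2=\omega^2+0.09+\frac{1+0.6\beta-2\omega\kappa}{\beta^2+\kappa^2}\le2.25 .$$

In (ii) with $\omega\le0.3$, the fraction is at most $(1+0.6\beta)/(\beta^2+0.49)<2$, which suffices. In the remaining cases the fraction is negative, because $2\omega\kappa\ge20\omega^2$, and we have $\omega^2+0.09<2.2$. ∎

The single-neuron time series in [3] use $\beta\approx0.4886$, $k=0.001$ and $(x,y,E)(0)=(0.1,0.3,0.003)$. They are covered as follows.

| Time series in [3] | Result excluding permanent firing |
|---|---|
| Figs. 2a, 2d, 4a–d (no external field) | Corollary 1 |
| Figs. 9a–d, 11a–d (effect of the field) | Corollary 1 |
| Figs. 2b, 6b, 6c | Theorem 2, case (S) |
| Fig. 2c ($\omega=0$) | Theorem 1(a), with $I=1.4$ |

### 3.3 Synchronization of coupled neurons

**Theorem 3.** *Consider (2) with any $N$, any $L_1$, and $L_2$ satisfying (3).*

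*(a) If $A=E_m=0$ and $|I|>I_c$, almost every solution diverges as in (5). All others converge to the synchronous equilibrium.*

*(b) Assume (7) and (F). If $|x_i(0)|,|y_i(0)|\le1$ and $E_1(0)=\dots=E_N(0)\ge0$, the solution diverges as in (5) with $K>0$.*

*In both cases no neuron fires permanently, and $x_i-x_j$, $y_i-y_j$ and $E_i-E_j$ tend to zero.*

*Proof.* Write $\bar y$ for the mean of the $y_i$ and $y^\perp$ for the vector of deviations from it, and likewise for the other variables. By (3), the form

$$\mathcal D=\beta|y^\perp|^2-2\,y^\perp\!\cdot p^\perp+\sigma^{-1}p^\perp\!\cdot L_2p^\perp$$

is positive definite in $(y^\perp,p^\perp)$.

For (a), take

$$V=\sum_i\Big[\frac{(x_i-x^*)^2}2+\frac{y_i^2}{2c}\Big]+\frac{|p^\perp|^2-N(\bar p-p^*)^2}{2\sigma}.$$

Then

$$\dot V=\sum_i(x_i-x^*)g(x_i)-x\cdot L_1x-N\beta\bar y^2-\mathcal D\le0 .$$

The only invariant subset of $\{\dot V=0\}$ is the synchronous equilibrium, which inherits the positive eigenvalue of a single neuron. We conclude as in Theorem 1(a).

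For (b), define $P_i,Q_i,Y_i,W_i,\Phi_i$ as in Step 2, with the same reference oscillation for all neurons. Take

$$J=\frac{\bar Q^2}{2\sigma}-\bar W-\frac{|p^\perp|^2}{2\sigma N}.$$

Its derivative is the right side of (10), with $\bar P,\bar Q,\bar Y,\bar\Phi$ in place of $P,Q,Y,\Phi$, plus the nonnegative term $(x\cdot L_1x+\mathcal D)/N$. Since $p^\perp(0)=0$, the rest of Step 2 applies unchanged. Thus $\bar p\to+\infty$, and Lemma 1 gives (5).

It remains to prove that divergent solutions synchronize. By (5), all the $x_i$ eventually lie in one half-line on which $g'\le-1$. From then on,

$$\frac d{dt}\Big[\frac{|x^\perp|^2}2+\frac{|y^\perp|^2}{2c}+\frac{|p^\perp|^2}{2\sigma}\Big]\le-|x^\perp|^2-\mathcal D .$$

The deviations therefore decay exponentially. ∎

The pair studied in [3] has $\ell=2g_2$, where we read the term $ky_1$ in its equation for $E_2$ as a misprint for $ky_2$. For $rk\le10^{-5}$ and the drive and initial state used there, Theorem 3(b) applies to all $g_1\ge0$ and $g_2\ge1.1\times10^{-4}$. The long-time synchronization error is zero throughout this region. It includes the point $(g_1,g_2)=(0.01,0.02)$, reported there as asynchronous.

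## 4 Discussion

The field variable integrates the ion current, so bounded activity requires that current to have zero mean. In the undriven model the mean of $y$ equals the mean of $g(x)$. Once $I>I_c$, the left knee of $g$ lies above zero, and identity (6) shows that no oscillation can achieve this balance. Theorem 2 shows that the stimuli considered there do not restore it. The field accumulates and eventually hyperpolarizes the cell.

This is consistent with the finite-time patterns in [3]. At $r=10^{-4}$ and $k=10^{-3}$ we have $\dot p=10^{-6}y$, so $p$ hardly moves in a few thousand time units. In the ranges treated here, however, bifurcation diagrams, interspike statistics and synchronization maps describe transients.

The analysis suggests two ways to obtain bounded activity. For the undriven neuron, Theorem 1(b) shows that lowering $I$ from $0.5$ to $0.498$ gives permanent firing when $rk$ is small enough.

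Alternatively, one can add a leak $-\ell_0E$ to the field equation, with $\ell_0>rk/\gamma$. Setting $\tilde p=rE/c$, the function $x^2/2+y^2/(2c)+\tilde p^2/(2\sigma)$ then has derivative

$$x(g(x)+h)-\big(\beta y^2-2y\tilde p+\ell_0\tilde p^2/\sigma\big)+O(|y|+|\tilde p|).$$

This is negative outside a compact set, so all solutions are bounded for every stimulus.

The results have three limitations. First, Theorem 2 gives sufficient conditions for a stated set of initial data. It does not cover two traces of [3], namely Fig. 6a ($A=0.1$, $\omega=1.004$) and Fig. 6d ($A=9$). Second, the lifetime estimate is an upper bound, and its constant is not optimized. Third, the chemical synapses, localized fields and noise of [4, 5] lie outside Theorem 3.

## 5 Conclusions

The undriven thermosensitive FHN neuron with a field variable has the sharp threshold $I_c=\frac23(1-\xi)^{3/2}$ for the possibility of permanent firing, and the published current exceeds it. At the standard bursting and chaotic operating points, firing ends by a time of order $1/(rk)$, whatever the amplitude of the external field. The solution then diverges at an explicit exponential rate. At the chaotic operating point, field-coupled networks also fall silent and synchronize. Determining the exact current threshold as a function of the periodic stimulus remains open.

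## References

1. J. Ma, G. Zhang, T. Hayat, G. Ren, Model electrical activity of neuron under electric field, *Nonlinear Dyn.* 95 (2019), 1585–1598.
2. Y. Xu, Y. Guo, G. Ren, J. Ma, Dynamics and stochastic resonance in a thermosensitive neuron, *Appl. Math. Comput.* 385 (2020), 125427.
3. E. L. F. Nguessap, A. C. Roque, F. F. Ferreira, Modulation of neuronal firing modes by electric fields in a thermosensitive FitzHugh–Nagumo model, arXiv:2502.08618.
4. E. L. F. Nguessap, A. C. Roque, F. F. Ferreira, Dynamic effects of electric fields in a hybrid-coupled thermosensitive neuronal network, arXiv:2509.14910.
5. E. L. F. Nguessap, T. Njougouo, F. F. Ferreira, Influence of astrocyte feedback and noise on breathing neural clusters, arXiv:2610.04647.
6. J. Sugie, Nonexistence of periodic solutions for the FitzHugh nerve system, *Quart. Appl. Math.* 49 (1991), 543–554.
7. H. Chen, J. Xie, The number of limit cycles of the FitzHugh nerve system, *Quart. Appl. Math.* 73 (2015), 365–378.
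8. F. A. Miranda-Villatoro, F. Forni, R. Sepulchre, Dissipativity analysis of negative resistance circuits, arXiv:1908.11193.
9. I. Tobasco, D. Goluskin, C. R. Doering, Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems, arXiv:1705.07096.
10. C. R. Doering, A. McMillan, Optimal time averages in non-autonomous nonlinear dynamical systems, arXiv:2008.07856.
11. M. Krupa, P. Szmolyan, Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions, *SIAM J. Math. Anal.* 33 (2001), 286–314.
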